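\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, thmtools, xcolor, hyperref, cleveref, thm-restate}
\definecolor{darkblue}{rgb}{0.0,0,0.7}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Example,sibling=theorem]{example}
\declaretheorem[name=Problem,sibling=theorem,refname={Problem,Problems},Refname={Problem,Problems}]{problem}
\declaretheorem[name=Theorem,refname={Theorem,Theorems},Refname={Theorem,Theorems}]{introtheorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tope}{\mathsf P}
\newcommand{\den}{\operatorname{den}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
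\newcommand{\defn}[1]{\textcolor{darkblue}{\emph{#1}}}

\numberwithin{equation}{section}

\title{Degree Bounds for Indecomposable Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest degree of a regular $k$-uniform multihypergraph on $n$ vertices with no proper regular factor is $k^{(1/2+o(1))n}$ whenever $k\le n/2$ tends to infinity, and is $((1+o(1))\sqrt k)^n$ if in addition $k\le n/\log^5 n$. This determines the growth rate in a problem of Alon and Berman for large $k$. To do this, we show that a rational subspace can be cut down to a line by sparse equations with small coefficients, without lowering its height. For fixed $k$, we further bound the base of the exponential on both sides using projective planes. In particular, the base for triple systems lies between $1.465$ and $1.575$, improving F\"uredi's lower bound of $\sqrt2$.
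\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factors of regular hypergraphs}

A \defn{hypergraph} on a finite set $V$ is a finite multiset of nonempty subsets of $V$, called edges. It is \defn{$k$-uniform} if all edges have size $k$, and \defn{$d$-regular} if each vertex lies in $d$ edges, counted with multiplicity. A \defn{factor} is a nonempty submultiset of the edges that is again regular on all of $V$. A nonempty regular hypergraph is \defn{indecomposable} if it has no factor other than itself. Every regular hypergraph splits into indecomposable ones, and by Gordan's lemma only finitely many of these exist on a given vertex set. So for $1\le k<n$ we may define
\[
    D(n,k):=\max\{d : \text{some $d$-regular $k$-uniform hypergraph on $n$ vertices is indecomposable}\}.
\]

For graphs, this number is governed by $2$-factors. Petersen \cite{petersen} showed that a regular multigraph of positive even degree has a $2$-factor. F\"uredi \cite{furedi} showed that an indecomposable multigraph of degree $d\ge3$ satisfies $d\le (n-1)/3$, and that this is sharp for odd $d$. Alon and Berman initiated the study of larger $k$.

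\begin{problem}[\cite{alonberman}]\label{prob:AB}
How fast does $D(n,k)$ grow?
\end{problem}

They conjectured that the growth is polynomial in $n$ for each fixed $k$.

\subsection{The state of the problem}

That conjecture was disproved by F\"uredi \cite{furedi}, who constructed indecomposable $3$-uniform hypergraphs of degree at least $2^{(n-6)/2}$. In the other direction, Hadamard's inequality gives $D(n,k)\le\binom nk k^{n/2}$ (see \Cref{lem:RD}). So the growth is exponential for $k=3$ and at most exponential for every fixed $k$, and \Cref{prob:AB} becomes a question about the base. We do not know of an earlier lower bound that matches the base $\sqrt k$.

More is known when edges of all sizes are allowed. Write $D(n)$ for the corresponding maximum. Huckemann, Jurkat, and Shapley proved $D(n)\le (n+1)^{(n+1)/2}$ (see \cite{graver}). Alon and V\~u \cite{alonvu} proved $D(n)=n^{(1/2+o(1))n}$, using dense ill-conditioned matrices that come from H\aa stad's work on threshold gates \cite{hastad}.

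\subsection{Why uniform hypergraphs?}

The incidence vectors of $k$-sets are the weights of the diagonal torus of $SL_n$ on $\bigwedge^k\mathbb C^n$. A monomial in the coordinates of this space is invariant exactly when its exponents form a regular hypergraph, and it is a minimal generator of the invariant ring exactly when that hypergraph is indecomposable. Hence $nD(n,k)/k$ is the largest degree of a minimal generator.

The same numbers measure how badly half-integrality fails for hypergraphs. An extreme fractional perfect matching of a graph has denominator at most $2$. Let $R(n,k)$ be the largest such denominator for a $k$-uniform hypergraph on $n$ vertices. All of our lower bounds will be proved for $R(n,k)$, and \Cref{thm:growth,thm:fixed} hold verbatim with $R$ in place of $D$.

Complementing every edge shows that $D(n,n-k)=\frac{n-k}{k}D(n,k)$, so it is enough to consider $k\le n/2$.

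\subsection{Main results}

Our first result solves \Cref{prob:AB} asymptotically for large $k$. Both $o(1)$ terms below tend to zero as $k\to\infty$, uniformly in $n$. Logarithms are natural unless a base is shown.

\begin{restatable}{introtheorem}{thmgrowth}\label{thm:growth}
For $k\le n/2$ we have
\[
    D(n,k)=k^{(1/2+o(1))n}.
\]
If moreover $k\le n/\log^5n$, then
\[
    D(n,k)=\bigl((1+o(1))\sqrt k\,\bigr)^n.
\]
\end{restatable}

For fixed $k$ we do not determine the exact base, but we can locate it more closely. Define
\[
    \Delta_k:=\sqrt{k-1}\left(\frac{k}{\sqrt{k-1}}\right)^{1/(k^2-k+1)}.
\]
If a projective plane has $k$ points on each line, then its incidence matrix has order $k^2-k+1$ and determinant $\pm\Delta_k^{k^2-k+1}$.

\begin{restatable}{introtheorem}{thmfixed}\label{thm:fixed}
For fixed $k\ge3$ we have
\[
    \limsup_{n\to\infty}D(n,k)^{1/n}\le\Delta_k.
\]
If $k-2\ge2$ is a prime power, then $\liminf_{n\to\infty} D(n,k)^{1/n}\ge\Delta_{k-1}$. For $k=3$, the lower limit is at least the real root $\psi=1.4655\ldots$ of $x^3=x^2+1$.
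\end{restatable}

The ratio $\Delta_k/\Delta_{k-1}$ is $1+O(1/k)$. The first few values are shown in \Cref{tab:small}.

\begin{table}[h]\centering
\begin{tabular}{lcccc}
\hline
$k$ & $3$ & $4$ & $5$ & $6$\\ \hline
lower bound & $1.465$ & $1.574$ & $1.847$ & $2.089$\\
upper bound & $1.575$ & $1.848$ & $2.090$ & $2.309$\\ \hline
\end{tabular}
\medskip
\caption{The bounds of \Cref{thm:fixed}, rounded outward.}\label{tab:small}
\end{table}

A large determinant does not by itself produce a large degree. A disjoint union of Fano planes has determinant $\pm24^{n/7}$, but its only fractional perfect matching has denominator $3$. Our lower bounds rest on the next theorem, which converts a determinant into a denominator at the cost of a few extra vertices and edges. Here $R(A)$ is the largest denominator of an extreme point of $\{x\ge0:Ax=\one\}$, and $\hgt(W)$ is the largest absolute value of a Pl\"ucker coordinate of the lattice of integer points in $W$.

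\begin{restatable}{introtheorem}{thmheight}\label{thm:height}
There is an absolute constant $C$ such that the following holds for all large $n$ and all $k\ge3$. Let $A$ be a $0/1$ matrix whose row sums all equal $s$, where $2\le s\le n$, and whose column sums lie between $1$ and $k$. Let $B$ be a set of $N\le n$ columns with sums at most $k-1$, and let $W\subseteq\RR^B$ be the coordinate projection of $\ker A$. Suppose that $W\ne0$ and $\hgt(W)\le2^{n^2}$. Then by adding at most $CN\log^3n$ rows and at most $CN\log^3n$ columns to $A$, one obtains a $0/1$ matrix $A'$ such that
\[
    R(A')\ge\hgt(W)/s.
\]
The column sums of $A'$ lie between $1$ and $k$, and the columns of $A$ outside $B$ keep their sums.
\end{restatable}

We will apply \Cref{thm:height} to long chains of designs, with $B$ consisting of the two ends of the chain. The upper bound in \Cref{thm:fixed} comes from a determinant inequality that is proved in the appendix.

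\subsection{Outline}

\Cref{sec:back} collects the facts we need about fractional matchings, heights, and residue classes. \Cref{sec:height} contains the proof of \Cref{thm:height}. The matrices produced there have edges of unequal sizes, and \Cref{sec:pad} gives three ways to make them uniform. These tools are combined in \Cref{sec:growth} to prove \Cref{thm:growth,thm:fixed}.

\section{Background}\label{sec:back}

\subsection{Fractional perfect matchings}

By an \defn{incidence matrix} we mean a $0/1$ matrix with no zero column. We call its rows vertices and its columns edges, and we identify a column $e$ with its support, so that $|e|$ is its sum. Equal columns are allowed. We call the matrix $k$-uniform if $|e|=k$ for all $e$. Define the polytope
\[
    \tope(A):=\{x\ge0:Ax=\one\}.
\]
A point of $\tope(A)$ is extreme if and only if the columns in its support are linearly independent. The \defn{denominator} $\den(x)$ of an extreme point is the least positive integer $d$ for which $dx$ is integral. Let $R(A)$ be the largest denominator of an extreme point, with $R(A)=0$ if $\tope(A)$ is empty. Thus $R(n,k)$ is the maximum of $R(A)$ over $k$-uniform incidence matrices with $n$ rows.

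The next lemma is the standard determinant argument.

\begin{lemma}\label{lem:RD}
For $1\le k<n$ we have
\[
    R(n,k)\le D(n,k)\le\binom nkR(n,k).
\]
Moreover, $R(n,k)\le|\det M|$ for some $k$-uniform $n\times n$ incidence matrix $M$. In particular, $R(n,k)\le k^{n/2}$.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point with denominator $d$. Taking each edge $e$ with multiplicity $dx_e$ gives a $d$-regular hypergraph. By linear independence, a factor of degree $d'$ has multiplicities $d'x$, so $d'\ge d$. This proves the first inequality.

Now let $A$ have all $k$-sets as its columns, and let $w$ be the multiplicity vector of a $d$-regular $k$-uniform hypergraph. By Carath\'eodory's theorem, $w/d$ is a convex combination of at most $\binom nk$ extreme points of $\tope(A)$. One of them, say $x$, has coefficient at least $1/\binom nk$. If $d>\binom nkR(n,k)$, then $\den(x)x\le w$ is a proper factor. This proves the second inequality.

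Finally, the $k$-sets span $\RR^n$, so the support of an extreme point $x$ extends to a nonsingular $k$-uniform $n\times n$ matrix $M$. By Cramer's rule, $\den(x)$ divides $\det M$. Hadamard's inequality gives $|\det M|\le k^{n/2}$.
\end{proof}

Let $x\in\tope(A)$ and $x'\in\tope(A')$. We say that $(A',x')$ is a \defn{lift} of $(A,x)$ if there is a matrix $\phi$ with nonnegative integer entries such that
\[
    \phi(\tope(A'))\subseteq\{\lambda y: 0\le\lambda\le1,\ y\in\tope(A)\}
\]
and $\phi x'$ is a positive multiple of $x$. A lift of a lift is a lift.

\begin{lemma}\label{lem:lift}
If $x$ is an extreme point and $(A',x')$ is a lift of $(A,x)$, then $R(A')\ge\den(x)$.
\end{lemma}

\begin{proof}
Write $x'$ as a convex combination of extreme points with positive coefficients. Their images under $\phi$ are supported inside the support of $x$, and at least one image, say $\phi x''$, is nonzero. Since $x$ is extreme, $\phi x''=\lambda x$ with $0<\lambda\le1$. Put $d=\den(x'')$. Then $d\lambda x$ is integral, and applying $A$ shows that $d\lambda$ is an integer. Hence $d\ge d\lambda\ge\den(x)$.
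\end{proof}

\subsection{Heights of subspaces}

Let $W\subseteq\RR^N$ be a rational subspace of dimension $j\ge1$. Choose a basis of the lattice $W\cap\ZZ^N$, and let $v_i\in\ZZ^j$ list the $i$th coordinates of the basis vectors. This lattice is a direct summand of $\ZZ^N$, so $v_1,\dots,v_N$ generate $\ZZ^j$. The \defn{height} of $W$ is
\[
    \hgt(W):=\max_{i_1,\dots,i_j}|\det(v_{i_1},\dots,v_{i_j})|.
\]
It does not depend on the basis, and it is the sup-norm version of Schmidt's height \cite{schmidt}. The height of a line is the sup-norm of its primitive integer generator. The height of the graph $\{(y,Ty)\}$ of a square integer matrix $T$ is the largest absolute value of a minor of $T$, where the empty minor counts as $1$.

\begin{lemma}\label{lem:section}
Suppose that $j\ge2$, that $a\in\ZZ^N$, and that the entries of $v=\sum_i a_iv_i$ have greatest common divisor $1$. Then $W\cap a^\perp$ has dimension $j-1$, and
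\[
    \hgt(W\cap a^\perp)=\max_{i_2,\dots,i_j}|\det(v,v_{i_2},\dots,v_{i_j})|.
\]
\end{lemma}

\begin{proof}
We may change the basis of $W\cap\ZZ^N$ so that $v=(1,0,\dots,0)$. The last $j-1$ basis vectors then form a basis of $W\cap a^\perp\cap\ZZ^N$, and the formula follows by expanding each determinant along $v$.
\end{proof}

\subsection{Avoiding residue classes}

We will use Iwaniec's bound for Jacobsthal's function.

\begin{theorem}[\cite{iwaniec}]\label{thm:iwaniec}
There is an absolute constant $C_0$ with the following property. Given $r\ge2$, a set of at most $r$ primes, and one residue class modulo each of them, any run of at least $C_0r^2\log^2r$ consecutive integers contains an integer lying in none of these classes.
\end{theorem}

The theorem is usually stated for the zero classes. The form above follows by a translation, using the Chinese remainder theorem.

\section{From heights to denominators}\label{sec:height}

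\subsection{Cutting a subspace}

Intersecting a subspace with a hyperplane can lower its height. The loss may come from a common factor in the Pl\"ucker coordinates, as the following example shows.

\begin{example}
The plane $W=\{(x,y,10x,10y)\}$ has height $100$. For $a=(0,0,1,1)$, the line $W\cap a^\perp$ is generated by $(1,-1,10,-10)$ and has height only $10$. For $a=(1,0,0,1)$, it is generated by $(10,-1,100,-10)$ and has height $100$.
\end{example}

The next lemma shows that a hyperplane of the second kind always exists, and that its equation can be taken to be short. The use of Jacobsthal's function to find small multipliers is familiar from extended gcd algorithms \cite{storjohann}. For $a\in\ZZ_{\ge0}^N$ we write $|a|=\sum_ia_i$.

\begin{lemma}\label{lem:cut}
Let $n$ be large and $N\le n$. Let $W\subseteq\RR^N$ be a rational subspace of dimension $j\ge2$ with $\hgt(W)\le4^{n^2}$. Then there is a vector $a\in\ZZ_{\ge0}^N$ with $|a|\le n^7$ and at most $6(N/j)\log n$ nonzero entries such that $W\cap a^\perp$ has dimension $j-1$ and
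\[
    \hgt(W)\le\hgt(W\cap a^\perp)\le n^7\hgt(W).
\]
\end{lemma}

\begin{proof}
A positive integer at most $8^{n^2}$ has at most $3n^2$ prime factors. By \Cref{thm:iwaniec}, any $n^5$ consecutive integers contain one that avoids a prescribed class modulo each of these primes.

Put $\delta=\hgt(W)$, and number the coordinates so that $|\det(v_1,\dots,v_j)|=\delta$. For each prime $p$, the vectors $v_i$ span $(\ZZ/p)^j$, so at least $j$ of them are nonzero modulo $p$. Choose $t=\lceil3(N/j)\log n\rceil$ indices independently and uniformly at random. For a given $p$, all $t$ chosen vectors vanish modulo $p$ with probability at most $e^{-tj/N}\le n^{-3}$. Since $\delta$ has at most $2n^2$ prime factors, we can fix indices $i_1,\dots,i_t$ such that no prime factor of $\delta$ divides all of $v_{i_1},\dots,v_{i_t}$. Set $i_{t+1}=2$.

Starting from $u_0=0$, we choose integers $z_l\in[1,3n^5]$ and define
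\[
    u_l=u_{l-1}+z_lv_{i_l}\qquad(1\le l\le t+1).
\]
We require that a prime $p\mid\delta$ divides $u_l$ only if it divides both $u_{l-1}$ and $v_{i_l}$. This excludes at most one class of $z_l$ modulo each such $p$. So there is an admissible value in $[1,n^5]$, and another in $[2n^5+1,3n^5]$. Let $u=u_{t+1}$ and
\[
    c=\det(v_1,u,v_3,\dots,v_j).
\]
As a function of $z_{t+1}$, the number $c$ is affine with slope $\pm\delta$. Thus one of the two admissible values of $z_{t+1}$ gives $|c|\ge\delta$, and we take that one. By construction, no prime factor of $\delta$ divides $u$. By multilinearity, $|c|\le3n^5(t+1)\delta\le8^{n^2}$.

Next choose $z\in[1,n^5]$ so that no prime $p\mid c$ divides $v:=u+zv_1$. To see that this is possible, note that if $p\nmid v_1$ then at most one class of $z$ is excluded. If $p\mid v_1$, then $p\mid\delta$, so $p\nmid u$ and no class is excluded. Since $\det(v_1,v,v_3,\dots,v_j)=c$, every prime dividing $v$ divides $c$. Hence the entries of $v$ have greatest common divisor $1$.

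Collecting terms gives $v=\sum_ia_iv_i$, where $a\ge0$ has at most $t+2\le6(N/j)\log n$ nonzero entries and $|a|\le3n^5(t+2)\le n^7$. By \Cref{lem:section}, the height of $W\cap a^\perp$ lies between $|c|$ and $|a|\delta$.
\end{proof}

\subsection{Encoding the cuts}

We now regard $Ax=\one$ as a system of equations, each of which says that a sum of distinct variables equals $1$. The size of an edge is the number of equations containing its variable. The equations of \Cref{lem:cut} will be put in this form by repeated halving and copying, as is common in universality results for polytopes (see e.g.\ \cite{deloeraonn}).

\thmheight*

\begin{proof}
Apply \Cref{lem:cut} repeatedly until the dimension is $1$. This takes fewer than $n$ steps, so the height never exceeds $2^{n^2}n^{7n}\le4^{n^2}$. We obtain a set $\mathcal A$ of nonzero vectors $a\in\ZZ^B_{\ge0}$ with $|a|\le n^7$, and a primitive vector $y\in\ZZ^B$, such that
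\[
    W\cap\bigcap_{a\in\mathcal A}a^\perp=\RR y
    \qquad\text{and}\qquad
    \|y\|_\infty\ge\hgt(W).
\]
The vectors in $\mathcal A$ have at most $6N\log n\sum_{j=2}^N1/j\le6N\log^2n$ nonzero entries in total.

We first add equations in which a variable may be repeated. Given a variable $z$, the equations
\[
    z+\bar z=1,\qquad z'+z'+\bar z=1
\]
in two new variables force $z'=z/2$. Put $L=\lceil9\log_2n\rceil$. In this way we create variables equal to $2^{-l}x_i$ for all $i\in B$ and $1\le l\le L$. Starting from a new variable with $z+z=1$, we also create variables equal to the constants $2^{-l}$. For each $a\in\mathcal A$, we then add the equation
\begin{equation}\label{eq:cut}
    \sum_{i\in B}\frac{sa_i}{2^L}\,x_i+\frac{2^L-|a|}{2^L}=1.
\end{equation}
Since $0<s|a|<2^L$, binary expansion writes the left side as a sum of the variables just created. Equation \eqref{eq:cut} says that $x_B-\one/s$ is orthogonal to $a$. The added equations contain $O(N\log^3n)$ occurrences of variables in total.

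Next we remove the repetitions. If a variable $z=z_0$ occurs $t$ times in the added equations, we replace these occurrences by new variables $z_1,\dots,z_t$, and we add
\[
    z_{l-1}+\bar z_l=1,\qquad z_l+\bar z_l=1\qquad(1\le l\le t),
\]
where the $\bar z_l$ are also new. These equations force $z_1=\dots=z_t=z$. Let $A'$ be the matrix of the resulting system. It is a $0/1$ matrix with $O(N\log^3n)$ new rows and columns. Each new variable lies in one, two, or three equations. Each variable in $B$ has gained one equation, and the other old variables have gained none. So the column sums are as claimed.

It remains to find an extreme point with a large denominator. The solutions of $Ax=\one$ form the affine space $\one/s+\ker A$. Such a solution extends to a solution of the new system if and only if $x_B-\one/s\in\RR y$. The new variables are then affine functions of $x$, and at $x=\one/s$ all variables lie strictly between $0$ and $1$. Moving a short distance along a vector of $\ker A$ that projects to $y$, we find a point of $\tope(A')$ with $x_B\ne\one/s$. So some extreme point $x$ of $\tope(A')$ has $x_B\ne\one/s$. If $d=\den(x)$, then $d(sx_B-\one)$ is a nonzero integer vector in $\RR y$, and hence an integer multiple of $y$. Its entries have absolute value at most $sd$. Therefore $sd\ge\|y\|_\infty\ge\hgt(W)$.
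\end{proof}

\section{Making the edges uniform}\label{sec:pad}

The three lemmas of this section will be used for fixed $k$, for $k\le n/\log^5n$, and for the remaining range, respectively. The first one completes each short edge inside a pool of new vertices.

\begin{lemma}\label{lem:pool}
Let $A$ be an incidence matrix with $m$ rows and column sums at most $k$, and let $x\in\tope(A)$. If $z$ is an integer with
\[
    z\ge k\qquad\text{and}\qquad z\ge\sum_ex_e(k-|e|),
\]
then $(A,x)$ has a $k$-uniform lift with $m+z$ rows.
\end{lemma}

\begin{proof}
Let $Z$ be a set of $z$ new vertices. Replace each edge $e$ by all sets $e\cup S$ with $S\subseteq Z$ and $|S|=k-|e|$, and add all $k$-subsets of $Z$ as edges. Let $\phi$ assign to $e$ the total weight of its replacements. Then $\phi$ maps the new polytope into $\tope(A)$. To define $x'$, divide each $x_e$ equally among the replacements of $e$. All vertices of $Z$ now carry the same weight, which is at most $1$. We raise it to $1$ by giving equal weights to the $k$-subsets of $Z$.
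\end{proof}

The second lemma first scales all weights down, so that a pool of size $k$ is enough.

\begin{lemma}\label{lem:heavy}
Let $k\ge3$, let $A$ be an incidence matrix with $m$ rows and column sums at most $k$, and suppose that
\[
    n\ge m+2\left\lceil\frac m{k-2}\right\rceil+k.
\]
Then $R(n,k)\ge R(A)$.
\end{lemma}

\begin{proof}
Let $x$ be an extreme point of $\tope(A)$ and $t=\lceil m/(k-2)\rceil$. Partition the vertices into nonempty sets $V_1,\dots,V_t$, all of size $k-2$ except that the last may be smaller. Add vertices $w_j,w'_j$ and edges
\[
    h_j=V_j\cup\{w_j,w_j'\},\qquad l_j=\{w_j',w_{j+1}\}\qquad(j\in\ZZ/t).
\]
In any fractional perfect matching, the equations at $w'_j$ and $w_{j+1}$ force $h_j$ and $h_{j+1}$ to have the same weight. So all $h_j$ have a common weight $1-\lambda$, and the restriction to the old edges lies in $\lambda\tope(A)$.

For $0<\varepsilon<1$, put the weights $\varepsilon x$ on the old edges, $\varepsilon$ on each $l_j$, and $1-\varepsilon$ on each $h_j$. This defines a lift $x'$ of $x$. Only $h_t$ among the $h_j$ can be short, so $\sum_ex'_e(k-|e|)\le k$ for small $\varepsilon$. Now apply \Cref{lem:pool} with $z=n-m-2t$, and then \Cref{lem:lift}.
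\end{proof}

When $k$ is comparable to $n$, even a pool of size $k$ is too expensive. In this range we enlarge the edges using the old vertices instead.

\begin{lemma}\label{lem:large}
Let $n$ be large, $c=\lfloor n/\log^7n\rfloor$, and $m=\lfloor n-2n/\log n\rfloor$. If $n/\log^5n\le k\le n/2$, then $R(n,k)\ge R(m,c)$.
\end{lemma}

\begin{proof}
Let $A$ be $c$-uniform with $m$ rows, and let $x$ be an extreme point of $\tope(A)$. Split the rows into $t=\lceil m/(c-1)\rceil$ groups of size at most $c-1$, and fill each group up to size $c$ with copies of the first row. We call the resulting groups \defn{classes}. Repeating a row does not change $\tope(A)$, so we keep the name $A$. There are at most $t+c\le2c$ copies, so every edge now has size at most $3c$. Let $V$ be the set of all $tc$ rows, and let $Z$ be a set of $z=n-tc$ new vertices. Note that $z\sim2n/\log n$.

Fix a union $U$ of $\lfloor k/c\rfloor-3$ classes. For each edge $e$ we have $0\le k-|e\mathbin\triangle U|\le7c\le z$. Define a $k$-uniform matrix $A'$ on $V\cup Z$ with two kinds of edges:
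\begin{enumerate}
    \item[(i)] for each edge $e$ of $A$, all $k$-sets $(e\mathbin\triangle U)\cup S$ with $S\subseteq Z$;
    \item[(ii)] all $k$-sets whose intersection with $V$ is a union of classes.
\end{enumerate}
Let $\phi$ assign to $e$ the total weight of the corresponding edges of type (i). Suppose that $x'\in\tope(A')$ and $w=\phi x'$. The weight of $x'$ at a vertex $v\in V$ is $\pm(Aw)_v$ plus a further term, and both the sign and that term depend only on the class of $v$. So $Aw$ is constant on each class. Every class contains a copy of the first row, so $Aw=\lambda\one$. Considering a vertex outside $U$ shows that $\lambda\le1$.

To complete the lift, divide $\varepsilon x_e$ equally among the edges of type (i) coming from $e$. The resulting vector of vertex weights is $\varepsilon g$, where $g$ lies in the space $E$ of vectors that are constant on each class and on $Z$. We need to write $\one-\varepsilon g$ as a nonnegative combination of edges of type (ii), for some $\varepsilon>0$.

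Let $u_j$ be the average of the edges of type (ii) that contain $j$ classes. It equals $j/t$ on $V$ and $(k-jc)/z$ on $Z$, and its entries sum to $k$. Take
\[
    j_1=\lfloor k/c\rfloor,\qquad j_2=\max\{0,\lceil(k-z)/c\rceil\}.
\]
On $Z$, the value of $u_{j_1}$ is less than $c/z<k/n$, while the value of $u_{j_2}$ is at least $\min\{k/z,1-c/z\}>k/n$. So $(k/n)\one$ lies in the interior of the segment from $u_{j_1}$ to $u_{j_2}$. It follows that $\one$ is a combination, with all coefficients positive, of the edges of type (ii) containing $j_1$ or $j_2$ classes. Since $0<j_1<t$, the span of these edges contains the difference of any two classes. It also contains the independent vectors $u_{j_1}$ and $u_{j_2}$, so it contains $E$. Hence $\one-\varepsilon g$ has the required form for small $\varepsilon$, and \Cref{lem:lift} finishes the proof.
\end{proof}

\section{The growth of $D(n,k)$}\label{sec:growth}

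\subsection{Chains of designs}

Let $H$ be a $b\times b$ incidence matrix with all row and column sums equal to $h$. For $m\ge1$, define the $mb\times(m+1)b$ block matrix
\[
    A(H,m):=\begin{pmatrix}H&I&&&\\&H&I&&\\&&\ddots&\ddots&\\&&&H&I\end{pmatrix}.
\]
Let $B$ consist of the first $b$ and the last $b$ columns. All row sums equal $h+1$, as do the sums of the columns outside $B$. The columns in $B$ have sum at most $h$.

\begin{lemma}\label{lem:chain}
The projection $W$ of $\ker A(H,m)$ to $\RR^B$ satisfies
\[
    |\det H|^m\le\hgt(W)\le h^{mb}.
\]
\end{lemma}

\begin{proof}
The space $W$ is the graph of $(-H)^m$. The determinant of this matrix is one of its minors. Its operator norm is $h^m$, so every minor has absolute value at most $h^{mb}$.
\end{proof}

In particular, $\hgt(W)\le2^{n^2}$ whenever $h\le n$ and $mb\le n$, as \Cref{thm:height} requires.

For a prime power $q$ and an integer $a\ge0$, let $H_{q,a}$ be the point--hyperplane incidence matrix of the projective space of dimension $a+1$ over $\mathbb F_q$. Its row and column sums are $h=1+q+\dots+q^a$, its order is $1+qh$, and
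\begin{equation}\label{eq:design}
    H_{q,a}H_{q,a}^T=q^aI+(h-q^a)J,
\end{equation}
where $J$ is the all-ones matrix. So each of its singular values is at least $q^{a/2}$.

\subsection{Large uniformity}

The row sums of the matrices $H_{q,a}$ are widely spaced when $q$ is fixed. We fill the gaps by taking Kronecker products for two different primes.

\thmgrowth*

\begin{proof}
Both upper bounds follow from \Cref{lem:RD}, since $\binom nk\le2^n$ in general and $\binom nk\le e^{n/\log^4n}$ for $k\le n/\log^5n$. By the same lemma, it is enough to prove the lower bounds for $R(n,k)$.

Suppose first that $k\le n/\log^5n$. Fix primes $p<q$, and allow implied constants to depend on them. Since $\log p/\log q$ is irrational, the ratio of consecutive integers of the form $p^aq^{a'}$ tends to $1$. So for large $k$ there is an integer $\kappa=p^aq^{a'}$ with
\[
    (1-1/p)^3k\le\kappa\le(1-1/p)^2(k-1).
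\]
Let $H=H_{p,a}\otimes H_{q,a'}$. Its row and column sums $h$ and its order $b$ satisfy
\[
    h\le\kappa(1-1/p)^{-2}\le k-1,\qquad b\le(q+1)^2k,
\]
and $|\det H|\ge\kappa^{b/2}$ by \eqref{eq:design}. Put
\[
    \eta=\frac4k+\frac1{\log^{3/2}n},\qquad m=\left\lfloor\frac{(1-\eta)n}{b}\right\rfloor.
\]
Apply \Cref{thm:height} to $A(H,m)$, with $s=h+1\le k$ and $N=2b=O(n/\log^5n)$. By \Cref{lem:chain}, we get a matrix $A'$ with $R(A')\ge\kappa^{mb/2}/k$. It has column sums at most $k$ and at most $(1-\eta)n+O(n/\log^2n)$ rows. Since $2/(k-2)\le4/k$, the choice of $\eta$ ensures that \Cref{lem:heavy} applies for large $k$. Hence
\[
    R(n,k)\ge\kappa^{mb/2}/k.
\]
Now $(n-mb)\log k\le(\eta n+b)\log k=o(n)$, so
\[
    R(n,k)^{1/n}\ge(1-o(1))(1-1/p)^{3/2}\sqrt k.
\]
As $p$ can be taken arbitrarily large, this proves both statements for $k\le n/\log^5n$.

Suppose next that $n/\log^5n<k\le n/2$, and let $m$ and $c$ be as in \Cref{lem:large}. Then $c\le m/\log^5m$, so the case already proved gives
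\[
    R(n,k)\ge R(m,c)\ge(c/2)^{m/2}=k^{(1/2-o(1))n}.\qedhere
\]
\end{proof}

\subsection{Fixed uniformity}

For triple systems we use a scalar recurrence in place of a design. For $m\ge3$, let $A_m$ be the $m\times(m+3)$ matrix whose $i$th row has ones in columns $i$, $i+1$, and $i+3$. Let $B$ consist of the first three and the last three columns. The columns in $B$ have sum $1$ or $2$, and all other columns have sum $3$.

\begin{lemma}\label{lem:triple}
The projection $W$ of $\ker A_m$ to $\RR^B$ satisfies $\psi^{m-2}\le\hgt(W)\le6\cdot8^m$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be the standard basis of $\ZZ^3$, and define $v_i$ for all $i\in\ZZ$ by $v_i+v_{i+1}+v_{i+3}=0$. The Pl\"ucker coordinates of $W\cap\ZZ^B$ are the determinants of triples $v_i$ with $i\in B$. The entries of these vectors are at most $2^m$ in absolute value, which gives the upper bound.

The shift $v_i\mapsto v_{i+1}$ is a linear map of determinant $-1$. So
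\[
    |\det(v_1,v_{m+2},v_{m+3})|=|g_m|,\qquad\text{where}\quad g_j=(-1)^j\det(v_{1-j},v_2,v_3).
\]
We have $g_0=g_1=g_2=1$ and $g_j=g_{j-1}+g_{j-3}$, so $g_m\ge\psi^{m-2}$ by induction.
\end{proof}

\thmfixed*

\begin{proof}
By \Cref{lem:RD} and \Cref{prop:det}, we have $D(n,k)\le\binom nk\Delta_k^n$. This gives the upper bound.

If $q=k-2$ is a prime power, let $H=H_{q,1}$. It has order $b=q^2+q+1$ and row sums $k-1$, and \eqref{eq:design} gives
\[
    |\det H|=(q+1)q^{(b-1)/2}=\Delta_{k-1}^b.
\]
Take $A=A(H,m)$ with $m=\lfloor(n-\log^4n)/b\rfloor$. If $k=3$, take instead $A=A_m$ with $m=\lfloor n-\log^4n\rfloor$. By \Cref{lem:chain,lem:triple}, the height of $W$ is at least $\Delta_{k-1}^{n-O(\log^4n)}$ in the first case and at least $\psi^{n-O(\log^4n)}$ in the second.

In both cases, the size of $B$ is independent of $n$ and every column outside $B$ has sum $k$. So the matrix $A'$ of \Cref{thm:height} has only $O(\log^3n)$ columns with sum less than $k$. It has $n-z$ rows, where $z\ge\log^4n-O(\log^3n)$. The entries of any $x\in\tope(A')$ are at most $1$, so \Cref{lem:pool} applies for large $n$. By \Cref{lem:RD,lem:lift},
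\[
    D(n,k)\ge R(n,k)\ge R(A')\ge\hgt(W)/k,
\]
and the lower bounds follow.
\end{proof}

\section{Future directions}

Several questions remain open.

\begin{itemize}
    \item For fixed $k\ge3$, we have not shown that $D(n,k)^{1/n}$ converges. It would be especially interesting to close the gap between $\psi$ and $\Delta_3=24^{1/7}$.

    \item When $k/n$ tends to a positive constant, \Cref{thm:growth} gives only the leading term of $\log D(n,k)$. What is the next term?

    \item \Cref{lem:RD} loses a factor of $\binom nk$ between $R(n,k)$ and $D(n,k)$. Is $D(n,k)\le e^{o(n)}R(n,k)$ uniformly in $k$?
\end{itemize}

\appendix

\section{Determinants of uniform incidence matrices}

Bruhn and Rautenbach \cite{bruhnrautenbach} studied the largest determinant of a sparse $0/1$ matrix, and Scheinerman \cite{scheinerman} showed that Hadamard's bound can be improved exponentially for each fixed $k\ge3$. For \Cref{thm:fixed} we need the following form, in which disjoint unions of projective planes give equality. The quadratic estimate for the logarithm in the proof is the Gauss--Radau bound of Bai and Golub \cite{baigolub}.

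\begin{proposition}\label{prop:det}
If $k\ge3$ and $M$ is a $k$-uniform $n\times n$ incidence matrix, then $|\det M|\le\Delta_k^n$.
\end{proposition}

\begin{proof}
We may assume that $M$ is nonsingular. Let $d_x\ge1$ be the sum of row $x$, let $u_x=1/d_x$, and let $U$ be the diagonal matrix with entries $u_x$. The matrix
\[
    G=U^{1/2}MM^TU^{1/2}
\]
is positive definite with unit diagonal. It is similar to the nonnegative matrix $UMM^T$, whose row sums equal $k$. So its eigenvalues $\mu_1,\dots,\mu_n$ lie in $(0,k]$ and have mean $1$. The off-diagonal entries $m_{xy}$ of $MM^T$ are integers, so
\begin{equation}\label{eq:variance}
    \sum_i(\mu_i-1)^2=\tr\bigl((G-I)^2\bigr)=\sum_{x\ne y}m_{xy}^2u_xu_y
    \ge\sum_{x\ne y}m_{xy}u_xu_y
    =\sum_e\Bigl[\Bigl(\sum_{x\in e}u_x\Bigr)^2-\sum_{x\in e}u_x^2\Bigr].
\end{equation}

Put $\theta=1-1/k$, and define
\[
    Q(\mu)=\log\theta+\frac{\mu-\theta}{\theta}-c(\mu-\theta)^2,
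    \qquad
    c=\frac{(k-\theta)/\theta-\log(k/\theta)}{(k-\theta)^2}>0.
\]
Then $Q$ agrees with the logarithm at $k$ and is tangent to it at $\theta$. The third derivative of the logarithm is positive, so Hermite's remainder formula gives $\log\mu\le Q(\mu)$ on $(0,k]$. We also have $c<1/2$. Indeed, $c<0.37$ for $k=3$, and $c<1/(\theta(k-\theta))<4/9$ for $k\ge4$. So the function $g(u)=cu^2-u\log u$ is concave on $(0,1]$.

Since $\sum_x\log d_x=-\sum_e\sum_{x\in e}u_x\log u_x$, inequality \eqref{eq:variance} gives
\begin{align*}
    2\log|\det M|&=\sum_x\log d_x+\sum_i\log\mu_i
    \le\sum_x\log d_x+nQ(1)-c\sum_i(\mu_i-1)^2\\
    &\le nQ(1)+\sum_e\sum_{x\in e}g(u_x)-c\sum_e\Bigl(\sum_{x\in e}u_x\Bigr)^2.
\end{align*}
There are $kn$ pairs $(x,e)$ with $x\in e$, and $\sum_e\sum_{x\in e}u_x=n$. By Jensen's inequality the middle term is at most $kn\,g(1/k)$, and by the Cauchy--Schwarz inequality the last sum is at least $n$. Hence
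\begin{equation}\label{eq:logdet}
    \frac2n\log|\det M|\le\log k+Q(1)-c\theta.
\end{equation}

Finally, let $\nu=k^2-k+1$. A random variable that equals $k$ with probability $1/\nu$ and $\theta$ otherwise has mean $1$ and variance $\theta$. Taking the expectation of $Q$ gives
\[
    Q(1)-c\theta=\frac1\nu\log k+\frac{\nu-1}{\nu}\log\theta.
\]
So the right side of \eqref{eq:logdet} equals $\frac2\nu\log k+\frac{\nu-1}\nu\log(k-1)=2\log\Delta_k$.
\end{proof}

\begin{thebibliography}{DLO06}

\bibitem[AB86]{alonberman}
N.~Alon and K.~A. Berman, \emph{Regular hypergraphs, Gordon's lemma, Steinitz' lemma and invariant theory}, J. Combin. Theory Ser. A \textbf{43} (1986), 91--97.

\bibitem[AV97]{alonvu}
N.~Alon and V.~H. V\~u, \emph{Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs}, J. Combin. Theory Ser. A \textbf{79} (1997), 133--160.

\bibitem[BG97]{baigolub}
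Z.~Bai and G.~H. Golub, \emph{Bounds for the trace of the inverse and the determinant of symmetric positive definite matrices}, Ann. Numer. Math. \textbf{4} (1997), 29--38.

\bibitem[BR18]{bruhnrautenbach}
H.~Bruhn and D.~Rautenbach, \emph{Maximal determinants of combinatorial matrices}, Linear Algebra Appl. \textbf{553} (2018), 37--57.

\bibitem[DLO06]{deloeraonn}
J.~A. De~Loera and S.~Onn, \emph{All linear and integer programs are slim 3-way transportation programs}, SIAM J. Optim. \textbf{17} (2006), 806--821.

\bibitem[F\"ur92]{furedi}
Z.~F\"uredi, \emph{Indecomposable regular graphs and hypergraphs}, Discrete Math. \textbf{101} (1992), 59--64.

\bibitem[Gra75]{graver}
J.~E. Graver, \emph{A survey of the maximum depth problem for indecomposable exact covers}, Infinite and Finite Sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~731--743.

\bibitem[H\aa s94]{hastad}
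J.~H\aa stad, \emph{On the size of weights for threshold gates}, SIAM J. Discrete Math. \textbf{7} (1994), 484--492.

\bibitem[Iwa78]{iwaniec}
H.~Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem[Pet91]{petersen}
J.~Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math. \textbf{15} (1891), 193--220.

\bibitem[Sch19]{scheinerman}
D.~Scheinerman, arXiv preprint on the maximum determinant of sparse zero-one matrices, 2019.

\bibitem[Sch67]{schmidt}
W.~M. Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}, Ann. of Math. (2) \textbf{85} (1967), 430--472.

\bibitem[Sto97]{storjohann}
A.~Storjohann, \emph{A solution to the extended gcd problem with applications}, Proceedings of ISSAC '97, ACM, 1997, pp.~109--116.

\end{thebibliography}

\end{document}
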